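\documentclass[12pt]{JHEP3}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\def\nn{\nonumber}
\def\Li{{\rm Li}_2}
\def\LL{{\cal L}}
\def\kl{k\!\cdot\! l}
\def\kq{k\!\cdot\! q}
\def\lq{l\!\cdot\! q}
\def\av#1{\langle #1 \rangle}

\title{Flavor constraints on vector-singlet up-type quarks at
  next-to-leading order in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{When vector isosinglet up-type quarks are added to the
  standard model, the $Z$ penguin contains a new loop function, so far
  known only at one loop. We calculate its two-loop QCD correction in
  closed form, for any number of singlets and exactly in the $W$ and
  up-type quark masses. For one singlet $t'$ (the VuQ model) we resum
  the logarithms of $m_{t'}/m_t$ in the penguin and mixing amplitudes
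  to next-to-leading accuracy, and solve the $B$-physics constraints
  analytically. For stated ranges of the data we find $|V_{t's}V_{t'b}|
  < 2.6\times10^{-3}$, $|V_{t'd}V_{t'b}| < 1.6\times10^{-3}$ and ${\cal
    B}(t\to uZ)+{\cal B}(t\to cZ) < 6\times10^{-6}$, for all phases and
  all $m_{t'} \ge 1.5$ TeV.}

\begin{document}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the standard model (SM), every left-handed quark belongs to a weak
doublet, and the $Z$ couplings are therefore flavor diagonal. This is
no longer true if one adds a vector isosinglet up-type quark $t'$ (the
VuQ model). The Cabibbo-Kobayashi-Maskawa (CKM) matrix is then
$4\times3$, the decays $t\to qZ$ ($q=u,c$) occur at tree level, and the
$t'$ enters the loops responsible for $B$ and $K$ mixing and rare
decays.

Alok, Banerjee, Kumar, Uma Sankar and London \cite{Alok} fitted this
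model to flavor data for $m_{t'}=800$ and 1200 GeV. They concluded that
the $t'$ mixing is tightly constrained and that $t\to qZ$ is
unobservable. In their $Z$-penguin amplitudes the $t'$ is treated like
a fourth-generation quark. For a singlet there is an additional term,
due to the nonstandard $Z$ couplings inside the loop
\cite{Nardi,AgSaav,KV,BG}. It cancels most of the $t'$ contribution.
This term is included in the analyses of Refs.~\cite{BBN,CKKM,CKKM2};
see also Refs.~\cite{Roadmap,Albergaria}. The most accurate of these
treatments use one-loop matching and leading-logarithmic (LL) running.

The corresponding SM amplitudes have long been known at next-to-leading
order (NLO) in QCD \cite{XY,BJW}. In this paper we bring the VuQ
amplitudes to that order and redetermine the limits. We obtain
(i) the two-loop correction to the singlet term in the $Z$ penguin, for
arbitrary masses and any number of singlets,
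(ii) the next-to-leading-logarithmic (NLL) resummation of
$\ln(m_{t'}^2/m_t^2)$ in rare decays and in $B$ mixing, and
(iii) limits on the $b\to s$ and $b\to d$ couplings, and on $t\to qZ$,
that hold for all phases and all $m_{t'}\ge1.5$ TeV.
To our knowledge (i) and (ii) have not been given before. The two-loop
mixing diagrams were evaluated for arbitrary quark masses by Buras,
Jamin and Weisz \cite{BJW} (see also Ref.~\cite{HN}). We rederive them
in a compact form, both because (ii) requires it and because it tests
our method.

Our limits are numerically weaker than those quoted in
Ref.~\cite{Alok}, where the $t'$ penguin is too large by up to an order
of magnitude. They replace those limits. We perform no statistical fit:
every number below is obtained by evaluating the formulas given.

The loop amplitudes are calculated in Sec.~\ref{loops}. The constraints
on the CKM matrix are derived in Sec.~\ref{limits}, and applied to top
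decays in Sec.~\ref{top}. We conclude in Sec.~\ref{concl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Loop amplitudes at NLO}
\label{loops}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

With any number of up-type singlets, the CKM matrix $V$ has three
columns and satisfies $V^\dagger V=1$. The left-handed isospin current
of the up-type quarks has the flavor matrix $U=VV^\dagger$. All other
couplings that enter our amplitudes have their SM form. We label
up-type quarks by $I,J$ and down-type quarks by $i,j$, and write
$x_I=m_I^2/M_W^2$, $a_s=\alpha_s/4\pi$, $C_F=4/3$ and $\zeta_2=\pi^2/6$.

Splitting $U=1+(U-1)$, the amplitude for $d_j\to d_i\,\mu^+\mu^-$ with
an axial lepton current is proportional to
\beq
Y_{ij}=\sum_I V^*_{Ii}V_{Ij}\,Y(x_I)
+\sum_{I,J}V^*_{Ii}\,(U-1)_{IJ}\,V_{Jj}\,N(x_I,x_J) ~.
\label{Yij}
\eeq
Here $Y$ is the SM function, known at $O(a_s)$ \cite{XY}. The second sum
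is the term absent from Ref.~\cite{Alok}. The same sum is added to the
function $X$ of $d_j\to d_i\,\nu\bar\nu$, and to the $Z$ penguin in any
other process. The photon penguins, gluon penguins and boxes keep their
SM form. Thus $N$ is the only ingredient missing at $O(a_s)$.

The mixing amplitude is proportional to
\beq
S_{ij}=\sum_{I,J}V^*_{Ii}V_{Ij}V^*_{Ji}V_{Jj}\,S(x_I,x_J) ~,\qquad
S=S_0+a_s\Big(C_F S^{(1)}+\frac13 S^{(8)}\Big) ~,
\label{Sij}
\eeq
where $S_0$ is the Inami-Lim function. The four-quark operator is
renormalized at the scale $\mu$ in the $\overline{\rm MS}$ (NDR) scheme
of Refs.~\cite{BJW,BBL}.

We first use pole masses. To pass to the masses $m(m)$ of the
$\overline{\rm MS}$ scheme, one adds $8C_Fa_s\,x\,\partial/\partial x$
of the one-loop function for each mass argument $x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf Method}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

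We set $M_W=1$, take the external quarks massless and at zero momentum,
and work in four Euclidean dimensions. The up-type quarks carry momenta
$k$ and $l$, and the gluon (in Feynman gauge) carries $q=l-k$. We write
\beq
K=k^2 ,\quad L=l^2 ,\quad Q=q^2 ,\quad D=L-K ,\quad
E=2(\kq)(\kl)-K\,\lq ~.
\eeq
The gluon momentum is restricted to $q_0^2<Q<\Lambda^2$. At this order
the diagrams are abelian apart from color factors, and the Ward
identities hold for each $q$, so this regulator respects them.

Terms that are independent of either internal mass drop out. For the box
this follows from $V^\dagger V=1$, and for $N$ from $(U-1)V=0$. We
therefore subtract the value at zero mass for each quark. For a quark
of mass squared $x$, the result is expressed through
\beq
g=\frac{x}{K+x} ,\quad G=\frac{x}{L+x} ,\quad p=\frac{g-G}{D} ,\quad
h=g+Kp=G+Lp ,\quad H=\frac{h}{KL} .
\label{defs}
\eeq
We also use $\ell=\ln(1+K/x)$. A subscript specifies the mass when
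necessary. \emph{Products are always symmetrized in the two masses}:
$g^2$ means $g_xg_y$, $Hp$ means $(H_xp_y+H_yp_x)/2$, $g^2\ell$ means
$g_xg_y(\ell_x+\ell_y)/2$, and so on.

Contracting a $W$ vertex with its momentum gives the Goldstone vertex,
plus terms in which an up-type propagator has been cancelled. The latter
are removed by the subtraction. The $W$ and Goldstone exchanges
therefore add up, for each $k$, to the propagator
$(\delta_{\alpha\beta}+k_\alpha k_\beta)/(K+1)$.

Between left-handed spinors, an odd string of Dirac matrices is
equivalent to a single vector. It is found by multiplying quaternions:
the string built from the vectors $a,b,c$ gives $a\bar bc$. With unit
quaternions $e_\mu$, we need only
\beq
e_\mu A\,e_\mu=-2\bar A ~,\qquad e_\mu A\,\bar e_\mu=4\,{\rm Re}\,A ~,
\qquad a\cdot b={\rm Re}(a\bar b) ~.
\label{quat}
\eeq
Up to a common factor, the rules between left-handed vertices are as
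follows. A subtracted up-type propagator is $g\bar k/K$. If a gluon is
attached to it, it becomes $H\bar l e_\mu\bar k+p\,\bar e_\mu$. A
down-type propagator is $\pm\bar q/Q$. The gluon brings a color factor
and $a_s\int L\,dL\,\av{\cdots/Q}$, where the brackets denote the
average over the angle between $k$ and $l$.

The averages are standard \cite{Rosner}. With $M=\max(K,L)$, one has
$\av{1/Q}=1/M$, $\av{1/Q^2}=1/(M|D|)$ and $\av{1/Q^3}=1/|D|^3$. Using
$2\kl=K+L-Q$, $2\kq=D-Q$ and $2\lq=D+Q$, this gives
\beq
\begin{array}{c|ccccc}
 & \av{\kl/Q} & \av{\kq/Q^2} & \av{\lq/Q^2} & \av{E/Q^2} &
   \av{4(\lq)^2/Q^3}\\ \hline
L<K & L/2K & -1/K & 0 & -3L/2K & 1/|D|-1/K\\
L>K & K/2L & 0 & 1/L & -K/2L & 1/D+3/L
\end{array}
\label{avs}
\eeq
and $\av{(\kl)^2/Q}=\frac12(K+L)\av{\kl/Q}$.

It is convenient to replace the cut $Q>q_0^2$ by $|D|>q_0\sqrt K$. At
small $q$, $D=2\sqrt{KQ}\cos\theta$, where $\theta$ is the angle between
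$k$ and $q$. For an integrand $f(\theta)/Q^2$, the change of cut must
then be compensated by adding $-\av{f\ln(4\cos^2\theta)}$. This equals
$1$ for $f=1$ and $-1/2$ for $f=4\cos^2\theta$. We therefore include the
contact terms
\beq
L\av{1/Q^2}\ni\delta(D) ~,\qquad L\av{D^2/Q^3}\ni-\frac K2\,\delta(D) ~.
\label{contact}
\eeq

The external self-energies multiply each quark line by
$1-a_sC_F\ln(\Lambda^2/q_0^2)$. The internal self-energy changes
$1/(K+x)$ by $-a_sC_F[A/(K+x)+2xB/(K+x)^2]$, where, with $r=x/K$,
\beq
A=1+\int_0^K\frac{L^2\,dL}{K^2(L+x)}+\int_K^{\Lambda^2}\frac{dL}{L+x} ~,
\qquad B=(1+r)\big[1-(3+r)\ell\,\big] ~.
\eeq
The 1 in $A$ arises when the ultraviolet cut is moved from $Q$ to $L$.
The function $B$ is the correction to the running mass, subtracted on
shell. After removing the massless term, this amounts to $g\to
g+a_sC_F\,\delta g$, with
\beq
\delta g=-\frac32\,g+\Pi_1-6g\ell-\int_K^{\Lambda^2}\frac{h\,dL}{L} ~.
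\label{dg}
\eeq
Here we have used
\beq
\Pi_1\equiv\int_0^K\frac{Lp}{K}\,dL=g(1-r\ell) ~,\qquad
\int_0^K\frac{Lh}{K^2}\,dL=\frac g2+\Pi_1 ~.
\label{Pi1}
\eeq
The final integrations reduce, by partial fractions, to elementary ones
and
\bea
\int_0^\infty dK\,\ell_x\Big(\frac1{K+c}-\frac1{K+x}\Big)
 &=&\Li\Big(1-\frac cx\Big) ~,\nn\\
\int_0^\infty dK\,\frac{\ln(1+x/K)}{K+c}
 &=&\zeta_2-\Li\Big(1-\frac xc\Big) ~.
\label{masters}
\eea

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf \boldmath The $Z$ penguin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function $N(x,y)$ comes from a left-handed current $e_\nu$ inserted
on the up-type line, between the $W$ vertices $e_\alpha$ and $e_\beta$.
For a string ${\cal M}$ we define
\beq
\Psi_\delta=\frac14\,\delta_{\alpha\beta}\,{\cal M}\cdot e_\nu ~,\qquad
\Psi_k=\frac14\,k_\alpha k_\beta\,{\cal M}\cdot e_\nu ~.
\eeq
Its contribution to $8N$ is
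\beq
\int_0^\infty\frac{K\,dK}{K+1}\,(\Psi_\delta+\Psi_k)
=\int_0^\infty dK\,\Psi_k
+\int_0^\infty dK\,\frac{K\Psi_\delta-\Psi_k}{K+1} ~.
\label{split}
\eeq
At one loop ${\cal M}=g^2e_\beta\bar ke_\nu\bar ke_\alpha/K^2$, so that
$\Psi_k=K\Psi_\delta=g^2$. This reproduces the known function
\cite{Nardi,KV,BG}, which fixes the normalization:
\beq
N=\frac18\Big[n_0+a_sC_F\,(n_G+n_W)\Big] ~,\qquad
n_0=\int_0^\infty g^2\,dK=\frac{xy}{x-y}\ln\frac xy ~.
\label{N}
\eeq
The corrections $n_G$ and $n_W$ come from the first and second integrals
on the right of Eq.~(\ref{split}), respectively.

Apart from self-energies, the gluon can span one $W$ vertex, the $Z$
vertex, one $W$ vertex and the $Z$ vertex, or all three vertices. With a
factor 2 for mirror diagrams, the strings to be integrated with $\int
L\,dL\,\av{\cdots}$ are
\bea
{\cal M}_W&=&\frac{2g}{KQ^2}\,e_\beta\bar ke_\nu
 \big(4p\,q_\alpha-2H\bar kq\bar e_\alpha l\big) ~,\nn\\
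{\cal M}_Z&=&\frac1Q\,e_\beta\big(H\bar ke_\mu\bar l+p\bar e_\mu\big)e_\nu
 \big(H\bar le_\mu\bar k+p\bar e_\mu\big)e_\alpha ~,\nn\\
{\cal M}_{WZ}&=&\frac{2G}{LQ^2}\,e_\beta
 \big(H\bar ke_\mu\bar l+p\bar e_\mu\big)e_\nu\bar le_\alpha\bar qe_\mu ~,\nn\\
{\cal M}_{\rm all}&=&\frac{G^2}{L^2Q^3}\,
 e_\mu\bar qe_\beta\bar le_\nu\bar le_\alpha\bar qe_\mu ~.
\eea
In ${\cal M}_W$ the sum over $\mu$ has already been done. The
projections follow from Eq.~(\ref{quat}), and are listed in Table
\ref{tabpsi}.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Diagram & $\Psi_\delta$ & $\Psi_k$ \\
\hline
$W$ & $4g\,(2p\,\kq-HE)/(KQ^2)$ & $K\Psi_\delta$ \\
$Z$ & $4\,[H^2(\kl)^2-Hp\,\kl+p^2]/Q$ & $K\,[KLH^2+2Hp\,\kl+p^2]/Q$ \\
$WZ$ & $4G\,(2H\,\kq-p\,\lq/L)/Q^2$ & $2G\,(KH\,\kq+pE/L)/Q^2$ \\
all & $4G^2(\lq)^2/(L^2Q^3)$ & $KG^2/(LQ^2)$ \\
\hline
\end{tabular}
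\caption{Projections of the two-loop penguin diagrams.}
\label{tabpsi}
\end{center}
\end{table}

We begin with $n_G$. By Eqs.~(\ref{avs}) and (\ref{Pi1}), the first row
gives $2g\,[\frac32g-\Pi_1+\int_K^{\Lambda^2}h\,dL/L]$. Adding the
internal self-energies, $2g\,\delta g$, leaves $-12g^2\ell$. The other
three rows, simplified with Eq.~(\ref{defs}), sum to
\beq
L\av{\Psi_k}=g^2\delta(D)+
\begin{cases}
Lg^2/(K|D|)+3L^2p^2/K ~, & L<K ~,\\
g^2/D+3Kp^2 ~, & L>K ~.
\end{cases}
\eeq
The $g^2$ terms integrate to $g^2\ln(\Lambda^2/q_0^2)$, and cancel
against the external self-energies. Both cutoffs thus disappear. Since
$p$ is symmetric in $K$ and $L$,
\beq
n_G=\int_0^\infty dK\Big[-12g^2\ell
+3\int_0^KdL\,\Big(L+\frac{L^2}K\Big)p^2\Big] ~.
\eeq
The inner integral equals $g_xg_y\{1+[x(1-x/K)\ell_x-y(1-y/K)\ell_y]/(x-y)\}$.
Equation (\ref{masters}) then yields
\bea
n_G&=&3n_0-\frac{\pi^2}2(x+y)\nn\\
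&&+~\frac3{(x-y)^2}\Big[x(x^2-xy+2y^2)\,\Li\Big(1-\frac yx\Big)
+(x\leftrightarrow y)\Big] ~.
\label{nG}
\eea

Only the last three rows contribute to $n_W$. They give
\beq
L\av{K\Psi_\delta-\Psi_k}=-\frac32g^2\delta(D)+
\begin{cases}
Lh^2/K^2+3L|D|p^2/K-6Gh/K ~, & L<K ~,\\
K(2G-Lp)^2/L^2 ~, & L>K ~.
\end{cases}
\label{tauL}
\eeq
The integral over $L$ is
\bea
\tau&=&4-2g_xg_y+\Big\{\frac{g_xg_y}{x-y}
\Big[6K+4x+6y+\frac{x(4y-x)}K\Big]\ell_x\nn\\
&&+~K(2+g_x)\Big[\frac{2+g_y}{x-y}-\frac2x\Big]\ln\Big(1+\frac xK\Big)
+(x\leftrightarrow y)\Big\} ~.
\eea
Applying Eq.~(\ref{masters}) once more,
\beq
n_W=\int_0^\infty\frac{\tau\,dK}{K+1}=\frac{F(x,y)-F(y,x)}{x-y} ~,
\label{nW}
\eeq
where
\bea
F(x,y)&=&\frac{2xy\ln x}{x-1}-4y(\ln x-1)+x(4y-x)\zeta_2
+\frac{4y(x-1)}x\big[\zeta_2-\Li(1-x)\big]\nn\\
&&+~\frac{y\,(4xy-x-2y)}{(x-1)(y-1)}\,\Li(1-x)\nn\\
&&+~\frac{xy\,(x^2-4xy+4x+6y-6)}{(x-1)(y-1)}\,\Li\Big(1-\frac1x\Big)\nn\\
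&&-~\frac{x^3\,\Li(1-y/x)+y^2(3x-2y)\,\Li(1-x/y)}{(x-y)(y-1)} ~.
\label{F}
\eea
Equations (\ref{N}), (\ref{nG}), (\ref{nW}) and (\ref{F}) are our main
result. Their singularities at $x=y$, $x=1$ and $y=1$ are removable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf \boldmath $B^0_q$-$\bar B^0_q$ mixing ($q=d,s$)}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At one loop the two quark lines are $ge_\beta\bar ke_\alpha/K$ and the
same string in reverse order. After angular averaging only their scalar
product survives. Contracting with the two $W$ propagators gives
\beq
S_0=\int_0^\infty\frac{\omega\,g^2\,dK}{4(K+1)^2} ~,\qquad
\omega=K^2+8K+4 ~.
\eeq

Consider first a gluon with both ends on one line. Then $\omega g$ is
replaced by $\omega g+a_sC_F\,\phi$. The two vertex corrections and the
diagram joining the external legs have the strings
\beq
\frac2{Q^2}\,e_\beta\big(4p\,q_\alpha-2H\bar kq\bar e_\alpha l\big) ~,
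\qquad
\frac G{LQ^3}\,e_\mu\bar qe_\beta\bar le_\alpha\bar qe_\mu ~.
\eeq
Their contractions are, respectively,
\bea
\Phi_1&=&\frac4{Q^2}\Big\{2p\,(K+1)(K+4)\,\kq
 -H\big[(K+2)^2E-2K^2\,\lq\big]\Big\} ~,\nn\\
\Phi_2&=&-\frac{2G}{LQ^3}\Big\{2D^2-2Q(K+L)-K(K+4)\,Q\,\kl
 +2K(\kq)E\Big\} ~.
\eea
Averaging over angles,
\bea
L\av{\Phi_1+\Phi_2}&=&\frac{6(K+2)^2Lh}{K^2}-\frac{8(K+1)(K+4)Lp}K
 +\frac{\omega LG}{K|D|}-6LG \quad (L<K) ~,\nn\\
L\av{\Phi_1+\Phi_2}&=&\frac{2\omega h}L+\frac{\omega KG}{LD}\quad(L>K) ~,
\eea
with the contact term $(10+8K+\frac52K^2)\,g\,\delta(D)$. We integrate
over $L$ and add the self-energies, $\omega\,[\delta
g-g\ln(\Lambda^2/q_0^2)]$. The cutoffs and the terms in $\Pi_1$ cancel,
leaving
\beq
\phi=(3K^2+12)\,g-6\omega g\ell-6x(K-x\ell) ~,\qquad
S^{(1)}=\int_0^\infty\frac{g_x\phi_y+g_y\phi_x}{4(K+1)^2}\,dK ~.
\label{S1}
\eeq

Now let the gluon join the two lines. The color factor is $1/3$ after a
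Fierz transformation, and the $W$ bosons carry momenta $k$ and $l$. One
line is
\beq
e_\beta\big(H\bar le_\mu\bar k+p\bar e_\mu\big)e_\alpha
+\frac G{LQ}\,e_\beta\bar le_\alpha\bar qe_\mu
-\frac g{KQ}\,e_\mu\bar qe_\beta\bar ke_\alpha ~,
\eeq
and the other is its reverse. Let $R_n$ be the part of their contraction
in which $n$ of the $W$ propagators are longitudinal. Then
\bea
\frac{R_0}{16}&=&H^2(\kl)^2-Hp\,\kl+p^2
 +\frac{G^2(\lq)^2}{L^2Q^2}+\frac{g^2(\kq)^2}{K^2Q^2}\nn\\
&&+~\frac1Q\Big[\Big(2GH+\frac{gp}K\Big)\kq
 -\Big(2gH+\frac{Gp}L\Big)\lq-\frac{2gG\,\kl}{KL}\Big] ~,\nn\\
R_1&=&4p^2\Big(4K+4L-2Q+\frac{D^2}Q\Big)-24p\,(g+G)
 -\frac{12(g+G)^2}Q ~,\nn\\
R_2&=&p^2\Big[4KL+\frac{(D^2-Q^2)^2}{2Q^2}\Big]
 -2\big[KL-(\kl)^2\big]\frac{(g+G+pQ)^2}{Q^2} ~.
\eea
These are symmetric under $k\leftrightarrow l$. For $L>K$,
\bea
KL\av{R_0/Q}&=&-24g^2/D+16Kh^2/L^2-48KGp/L ~,\nn\\
KL\av{R_1/Q}&=&-48Kg^2/D+24KLp^2 ~,\nn\\
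KL\av{R_2/Q}&=&-6K^2g^2/D+2K^2(3L-K)p^2 ~.
\eea
The total contact term is $-(36+48K+9K^2)\,g^2\delta(D)$, and the measure
is $dK\,dL/[4(K+1)(L+1)]$.

We must subtract the corresponding matrix element of the four-quark
operator. In $4-2\epsilon$ dimensions, with the scheme of
Refs.~\cite{BJW,BBL} and the same infrared cut, it is $S_0$ times
\beq
-2\,\frac{(16-4\epsilon)-(4-8\epsilon)}{4-2\epsilon}
\Big(\frac1\epsilon+1+\ln\frac{\mu^2}{q_0^2}\Big)
~\longrightarrow~-6\ln\frac{\mu^2}{q_0^2}-11
\eeq
after renormalization. The cutoff $q_0$ drops out of the difference, and
we obtain
\bea
S^{(8)}&=&\int_0^\infty\frac{g^2\,dK}{4(K+1)^2}
\Big[6\omega\ln\frac{\mu^2K}{(K+1)^2}+2K^2+40K+8\Big]\nn\\
&&+\int_0^\infty\!\frac{dL}{L+1}\int_0^L\!\frac{K\,dK}{K+1}
\Big[(3KL-K^2+12L)p^2+\frac{8h^2}{L^2}-\frac{24Gp}L\Big] .
\label{S8}
\eea
No such subtraction is needed in $S^{(1)}$, because the vertex correction
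to a conserved current cancels the external self-energies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf Checks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on we use the masses $m(m)$. There are three independent tests.

First, a singlet must decouple. Equation (\ref{Yij}) can be rewritten as
\beq
Y_{ij}=\sum_I(P_I)_{ij}\,\hat Y(x_I)+\sum_{I,J}(P_IP_J)_{ij}\,N(x_I,x_J) ~,
\label{Yhat}
\eeq
where $(P_I)_{ij}=V^*_{Ii}V_{Ij}$ and $\hat Y(x)=Y(x)-N(x,x)$. At fixed
Yukawa couplings $P_{t'}\propto1/x_{t'}$, so $\hat Y$ must not grow like
$x$. The published $O(a_s)$ terms of $X$ and $Y$ grow as
$(4/3-\pi^2/6)\,x$ \cite{XY}. Equation (\ref{nG}) gives
$n_G(x,x)=-\pi^2x$, so the $O(a_s)$ term of $N(x,x)$ grows as
$C_F(8-\pi^2)\,x/8$. The two cancel exactly.

Second, for $x,y\gg K$ we have $g=G=h=1$ and $p=0$, and
Eq.~(\ref{tauL}) gives $\tau=-\frac32+\frac12-6+4=-3$. By the Ward
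identity, this must be the mixed two-loop anomalous dimension of a
massless fermion field in Landau gauge. It is indeed twice the abelian
coefficient $-3/2$.

Third, for equal masses and $\mu=m$, Eqs.~(\ref{S1}) and (\ref{S8}) give
\beq
\begin{array}{c|ccc}
 & x\ll1 & x=4.11 & x\gg1\\ \hline
S^{(1)} & 2x & -2.500 & (7-\pi^2)\,x/2\\
S^{(8)} & (12\ln x-6+4\pi^2/3)\,x & 9.019 & (\pi^2/3-3/2)\,x
\end{array}
\label{Scheck}
\eeq
All six entries agree with the SM result of Ref.~\cite{BJW}, as given in
Eqs.~(19)-(21) of Ref.~\cite{HN}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf \boldmath Resummation for a heavy $t'$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now set $x=x_{t'}$, $y=x_t$ and $\LL=\ln(x/y)$, and expand for large
$x$. We take $\mu=m_t=163$ GeV, $y=4.11$ and $\alpha_s(m_t)=0.1085$.

Equation (\ref{nW}) gives $n_W(x,x)\to-3\ln x-7-\pi^2/3$. Combining this
with the SM functions \cite{XY}, we find
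\bea
\hat X(x)&=&\frac38(\ln x+1)
 +a_s\Big(\frac12\ln x+\frac{31}6-\frac{5\pi^2}{18}\Big) ~,\nn\\
\hat Y(x)&=&\frac38(\ln x-1)
 +a_s\Big(\frac12\ln x+\frac{49}6-\frac{5\pi^2}{18}\Big) ~,\nn\\
N(x,y)&=&\frac y8\Big[\LL+a_s\Big(-4\LL^2+\frac{32}3\LL-4
 -\frac{4\pi^2}3\Big)\Big]+\frac{a_s}6\,n_W(\infty,y) ~.
\label{Nheavy}
\eea
Here $\hat X=X-N(x,x)$. Numerically, $n_W(\infty,y)=-15.79$,
$n_W(y,y)=-11.04$ and $Y(y)=0.955$.

In the box we separate the part that survives for $M_W\to0$. By
Eq.~(\ref{masters}), and before the change of mass scheme, it is
\beq
S^{(1)}\to\frac y4\Big(\!-3\LL^2-3\LL+\frac92-2\pi^2\Big) ,\quad
S^{(8)}\to\frac y4\Big(\!-3\LL^2+2\LL+4+\frac{4\pi^2}3\Big) .
\eeq
In the remainder, $x\to\infty$ can be taken under the integral. With
$u=1/(K+1)$ and $\ell_1=\ln(1+K)$, the remainders of $S_0$, $S^{(1)}$ and
$S^{(8)}$ are
\bea
\Delta_0&=&\frac34\int_0^\infty\! dK\,g_y\,(2u-u^2)=2.261 ~,\nn\\
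\Delta_1&=&\int_0^\infty\! dK\,g_y\Big[\frac{27}4u^2
 -\frac92(2u-u^2)\,\ell_y\Big]=-6.11 ~,\nn\\
\Delta_8&=&\int_0^\infty\! dK\,g_y\Big[3\ln(Ku)
 +\frac92(2u-u^2)\ln(yKu^2)+9u-\frac{15}2u^2\nn\\
&&\hskip2truecm+~\frac{8u(K-\ell_1)}{K^2}
 -\frac{4u(y\ell_y-\ell_1)}{(y-1)K}\Big]=-3.74 ~.
\eea
The change of mass scheme requires $y\,\partial\Delta_0/\partial
y=0.979$. Altogether,
\beq
S(x,y)=\frac y4\Big[\LL+a_s\Big(-5\LL^2+\frac{22}3\LL+\frac{22}3
-\frac{20\pi^2}9\Big)\Big]+2.261+1.04\,a_s ~.
\label{Sheavy}
\eeq

Below $m_{t'}$, the $t'$ is replaced by the product of a Higgs current
and a quark current, which has no QCD anomalous dimension. The terms
$y\LL$ arise when this operator mixes into the penguin and box operators,
with a coefficient proportional to $m_t^2(\mu')[1+c\,a_s(\mu')]$. The
renormalization group therefore replaces the logarithms by
\beq
\bar\LL=\int_{m_t^2}^{m_{t'}^2}\frac{d\mu'^2}{\mu'^2}\,
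f(\mu')\,[1+c\,a_s(\mu')] ~,\qquad
\frac{d\ln f}{d\ln\mu'^2}=-\gamma_0a_s-\gamma_1a_s^2 ~,
\eeq
with $f(m_t)=1$. (At LL this way of summing logarithms in the box goes
back to Ref.~\cite{Vysotsky}.) The factor $f$ contains the running of
$m_t^2$ and, for the box, that of the four-quark operator. For six
flavors, the known anomalous dimensions \cite{BBL} give
$(\gamma_0,\gamma_1)=(8,108)$ for $N$ and $(10,635/6)$ for $S$.

A one-loop matching constant at $m_{t'}$ need not be kept separately.
Since $f(m_{t'})-1=-\gamma_0\int a_sf\,d\ln\mu'^2$ at this accuracy, it
can be absorbed into $c$ and into the constant at $m_t$. Thus $c$ is the
only unknown at NLL. Expanding, $\bar\LL=\LL+a_s(-\gamma_0\LL^2/2+c\LL)$.
This reproduces the double logarithms of Eqs.~(\ref{Nheavy}) and
(\ref{Sheavy}), and the single logarithms fix
\beq
c=\frac{32}3\quad\mbox{for }N ~,\qquad c=\frac{22}3\quad\mbox{for }S ~.
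\eeq
Using $da_s/d\ln\mu'^2=-7a_s^2-26a_s^3$, we obtain
\beq
\bar\LL=\frac{1-ja_s}{(\gamma_0-7)\,a_s}\big(1-\eta^{\gamma_0/7-1}\big)
+\frac{j+c-26/7}{\gamma_0}\big(1-\eta^{\gamma_0/7}\big) ~,
\label{NLL}
\eeq
where $a_s=a_s(m_t)$, $\eta=\alpha_s(m_{t'})/\alpha_s(m_t)$ and
$j=\gamma_1/7-26\gamma_0/49$. Similarly, $a_s\LL$ becomes
$-\frac17\ln\eta$ in $\hat X$ and $\hat Y$.

The terms that grow like $x$ are generated at $m_{t'}$. From
Eq.~(\ref{Scheck}), the running of the operator, and $n_G(x,x)$, their
QCD factors in $S(x,x)$ and $N(x,x)$ are
\beq
\xi_S=\eta^{2/7}\Big[1+1.37\,a_s(1-\eta)
+\eta a_s\Big(\frac{50}3-\frac{20\pi^2}9\Big)\Big] ,\quad
\xi_N=1+\eta a_sC_F(8-\pi^2) .
\eeq

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Constraints on the CKM matrix}
\label{limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now specialize to one singlet, and neglect $m_u$ and $m_c$. For
$q=d,s$ we define
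\beq
\lambda_q=-V^*_{uq}V_{ub}-V^*_{cq}V_{cb} ~,\qquad
z_q=\frac{V^*_{t'q}V_{t'b}}{\lambda_q} ~,\qquad
\sigma=\sum_i|V_{t'i}|^2 ~.
\eeq
The $\lambda_q$ are measured at tree level, and equal $V^*_{tq}V_{tb}$ in
the SM. We use $|\lambda_s|\le0.042$ and $|\lambda_d|\le0.009$.

It is useful to regard the conjugated rows of $V$ as vectors in down-type
flavor space. Let $v$ be the unit vector orthogonal to the $u$ and $c$
rows. It makes an angle $\vartheta\simeq|V_{cb}|\le0.043$ with the $b$
axis. The matrix $\Pi=P_t+P_{t'}=1-P_u-P_c$ satisfies $\Pi v=v$. With a
suitable choice of phases, the last two rows are therefore
\beq
V^*_{t'}=v\sin\chi+n ~,\qquad V^*_t=v\cos\chi-n\tan\chi ~,\qquad
n\perp v ~.
\label{rows}
\eeq
Hence $\sigma=\sin^2\chi+|n|^2$ and $\Pi=vv^\dagger+nn^\dagger/\cos^2\chi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf \boldmath Amplitudes for $B$ mixing and $B_s\to\mu^+\mu^-$}
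%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Eq.~(\ref{Sij}), the mixing amplitude relative to its SM value is
\beq
w_q=1+2c_1z_q+c_2z_q^2 ~,
\label{w}
\eeq
where
\beq
c_1=\frac{S(x,y)}{S(y,y)}-1 ~,\qquad
c_2=\frac{S(x,x)-2S(x,y)+S(y,y)}{S(y,y)} ~.
\eeq

In Eq.~(\ref{Yhat}) we put $P_t=\Pi-P_{t'}$ and $P_{t'}^2=\sigma P_{t'}$.
The branching ratio of $B_s\to\mu^+\mu^-$ relative to its SM value is
then
\beq
r_s=\big|1+(d_1+\sigma d_2)\,z_s+\varepsilon\big|^2 ~,
\label{rs}
\eeq
where
\beq
d_1=\frac{\hat Y(x)+N(x,y)}{Y(y)}-1 ~,\qquad
d_2=\frac{N(x,x)-2N(x,y)+N(y,y)}{Y(y)} ~.
\eeq
Apart from terms that change $d_1$ by less than 1\%, the remainder is
given by
\bea
\lambda_sY(y)\,\varepsilon&=&N(y,y)\,(\Pi^2-\Pi)_{sb}
+\big[N(x,y)-N(y,y)\big]\nn\\
&&\times~\big[\lambda_s(P_{bb}+P_{ss})+\lambda_dP_{sd}+\Pi_{sd}P_{db}\big] ~,
\eea
with $P=P_{t'}$. We have $|n_b|\le\vartheta|n|$,
$\vartheta\simeq1.03|\lambda_s|$, $|P_{sd}|^2=P_{ss}P_{dd}$ and
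$|\lambda_d/\lambda_s|\simeq0.21$. For the small $\sigma$ considered
below, both flavor factors are then at most $1.05\,\sigma|\lambda_s|$, so
that
\beq
|\varepsilon|\le1.05\,\sigma\,N(x,y)/Y(y) ~.
\label{eps}
\eeq

The coefficients are given in Table \ref{tabcoef}. Corrections of order
$1/x$ are included at one loop. In $c_2$ and $d_2$ the one-loop
numerators are multiplied by $\xi_S$ and $\xi_N$. QCD lowers $c_1$ by
15-25\%, $c_2$ by 10-13\% and $d_1$ by 7-12\%. Most of this is already
present at LL. The new single logarithms and constants partly cancel,
and at 1.5 TeV they move $c_1$, $c_2$ and $d_1$ from their LL values by
$+1\%$, $-3\%$ and $+2\%$. Two-loop electroweak corrections are not
included. They become relevant when the $t'$ Yukawa coupling, which is
proportional to $\sqrt{\sigma x}$, is large.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_{t'}$ (TeV) & $c_1$ & $c_2$ & $d_1$ & $d_2$ & $N(x,y)$\\
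\hline
1.5 & 1.66 (1.95) & 32.2 (35.6) & 3.14 (3.39) & 40.6 & 2.05\\
2   & 1.84 (2.20) & 58.1 (64.8) & 3.60 (3.91) & 74.9 & 2.27\\
3   & 2.09 (2.57) & 132 (148)   & 4.23 (4.66) & 174  & 2.58\\
5   & 2.38 (3.02) & 366 (416)   & 5.02 (5.62) & 492  & 2.94\\
10  & 2.74 (3.64) & 1450 (1670) & 6.06 (6.92) & 1990 & 3.42\\
\hline
\end{tabular}
\caption{Coefficients of Eqs.~(\ref{w}) and (\ref{rs}) at NLO with NLL
  resummation. Values without QCD corrections are in parentheses.}
\label{tabcoef}
\end{center}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf Experimental inputs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We take $m_{t'}\ge1.5$ TeV, which is about the limit from pair production
\cite{CMS}, and adopt the ranges
\bea
&0.9\le{\rm Re}\,w_s\le1.2 ~,\qquad|{\rm Im}\,w_s|\le0.05 ~,\qquad
|w_d-1|\le0.35 ~,&\nn\\
&r_s\ge0.75 ~,\qquad\sigma\le0.012 ~,\qquad\sigma^2x\le0.25 ~.&
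\label{inputs}
\eea
These are rounded ranges of roughly two standard deviations. Our limits
are consequences of Eq.~(\ref{inputs}), and we attach no confidence level
to them.

The ranges for $w_q$ reflect the measured mass differences and CP phases
\cite{pdg} and the SM predictions \cite{DKLR}, with an allowance for the
spread in $|V_{cb}|$. The range for $r_s$ follows from the average
$(3.34\pm0.27)\times10^{-9}$ \cite{pdg}, which predates
Ref.~\cite{LHCb}, and the prediction $(3.66\pm0.14)\times10^{-9}$
\cite{BBS}.

The limits on $\sigma$ come from electroweak data. The fit of
Ref.~\cite{Gfitter} implies that the oblique parameter $T$ is below 0.05
when the other oblique parameters are negligible, as they are here. At
one loop \cite{LS},
\beq
T\simeq0.26\,\big[\sigma^2x+2y(\LL-1)|V_{t'b}|^2\big] ~.
\eeq
Allowing 20\% for higher orders gives $\sigma^2x<0.25$ and
$|V_{t'b}|^2<0.008$, so that $|V_{tb}|\ge0.995$. The remainder of $\sigma$
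lowers the hadronic $Z$ width by 0.7 MeV per $10^{-3}$, and we take it to
be below 0.004.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{\bf Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Equation (\ref{w}) has two roots. For one of them the $tt'$ and $t't'$
boxes cancel each other. Both satisfy
\beq
|z_q|\le\frac{c_1+\sqrt{c_1^2+c_2|w_q-1|}}{c_2} ~.
\label{zmax}
\eeq
The right-hand side decreases with $m_{t'}$, because $c_1/c_2$ and $1/c_2$
do. It gives $|z_d|<0.17$ and $|z_s|<0.15$ for all $m_{t'}\ge1.5$ TeV, and
$|z_s|<0.06$ for $m_{t'}\ge3$ TeV.

We now show that $|z_s|<0.06$ also holds between 1.5 and 3 TeV. Write
$z_s=z_1+iz_2$. The imaginary and real parts of
$(c_1+c_2z_s)^2=c_1^2+c_2(w_s-1)$ give, for $z_2\ne0$,
\beq
\Big(\frac{0.025}{z_2}\Big)^2\ge(c_1+c_2z_1)^2
\ge c_1^2-0.1\,c_2+c_2^2z_2^2\ge c_1^2-\Big(\frac{0.05}{z_2}\Big)^2 .
\label{chain}
\eeq
Hence $|z_2|\le0.056/c_1<0.034$. Suppose that $|z_s|\ge0.06$. There are
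two cases.

If $z_1\ge0$, the first inequality in Eq.~(\ref{chain}) gives
$|z_2|<0.016$. Then $z_1>0.057$ and ${\rm Re}\,w_s>1.28$, which is
excluded.

If $z_1<0$, then $0.049<-z_1<0.15$. In this mass range
$d=d_1+\sigma d_2$ lies between 3.14 and 6.4, so that
\beq
|1+dz_s|\le\sqrt{(1-0.049\,d)^2+(0.034\,d)^2}\le0.853-0.04\,(d-3.14) ~.
\eeq
The second inequality holds at both ends of the range of $d$, and in
between by convexity. Now $d-3.14\ge\sigma d_2$, while Eq.~(\ref{eps})
and Table \ref{tabcoef} give $|\varepsilon|\le\min(0.056\,\sigma
d_2,\,0.035)$. Thus $\sqrt{r_s}\le0.863$ and $r_s<0.75$, which is also
excluded.

We conclude that, for every $m_{t'}\ge1.5$ TeV and all phases,
\beq
|V_{t's}V_{t'b}|<2.6\times10^{-3} ~,\qquad
|V_{t'd}V_{t'b}|<1.6\times10^{-3} ~.
\eeq
The mass dependence is shown in Table \ref{tablim}.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
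$m_{t'}$ (TeV) & 1.5 & 2 & 3 & 5 & 10\\
\hline
$|V_{t's}V_{t'b}|\times10^3$ & 2.6 & 2.6 & 2.5 & 1.4 & 0.6\\
$|V_{t'd}V_{t'b}|\times10^3$ & 1.6 & 1.1 & 0.63 & 0.35 & 0.16\\
$[{\cal B}(t\to uZ)+{\cal B}(t\to cZ)]\times10^6$
 & 5.8 & 5.1 & 4.5 & 1.4 & 0.3\\
\hline
\end{tabular}
\caption{Upper limits implied by Eq.~(\ref{inputs}). Each also applies to
  all larger masses.}
\label{tablim}
\end{center}
\end{table}

For comparison, Ref.~\cite{Alok} finds
$|V_{t's}V_{t'b}|=(0.12\pm0.20)\times10^{-3}$ at 1.2 TeV. If $N$ is
omitted, as it is there, the coefficient of $z_s$ in Eq.~(\ref{rs}) is 47
at 1.5 TeV, instead of 3.1-3.6. With the correct amplitude, $z_s=-0.03$
gives $w_s=0.93$ and $r_s\simeq0.82$. This is allowed by the $B_s$ data,
although $|V_{t's}V_{t'b}|=1.2\times10^{-3}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf \boldmath Predictions for $t\to qZ$ ($q=u,c$)}
\label{top}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

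The branching fraction is ${\cal B}(t\to qZ)=0.463\,|U_{qt}|^2/|V_{tb}|^2$
\cite{Alok}. Since $P_u+P_c\le1-vv^\dagger$, Eq.~(\ref{rows}) gives
\beq
|U_{ut}|^2+|U_{ct}|^2\le|n|^2\tan^2\chi
\le\frac{|n|^2\sin^2\chi}{1-\sigma} ~.
\eeq
Let the $t'$ row make an angle $\psi$ with $v$ and an angle $\psi'$ with
the $b$ axis. Then
\beq
|n|\sin\chi=\frac\sigma2\sin2\psi ~,\qquad
\sqrt{|\lambda_dz_d|^2+|\lambda_sz_s|^2}=\frac\sigma2\sin2\psi' ~.
\eeq
By the triangle inequality $|\psi-\psi'|\le\vartheta$, so these two
quantities differ by at most $\sigma\vartheta$. Using $\sigma\le0.012$ and
$|V_{tb}|^2\ge0.986$, we obtain
\beq
{\cal B}(t\to uZ)+{\cal B}(t\to cZ)\le0.48\,
\Big(\sqrt{|\lambda_dz_d|^2+|\lambda_sz_s|^2}+0.043\,\sigma\Big)^2
<6\times10^{-6} ~.
\eeq
The mass dependence is given in the last row of Table \ref{tablim}.

Reference \cite{BBN} found rates up to $10^{-5}$ with a much lighter $t'$.
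Reference \cite{CKKM} found that ${\cal B}(t\to cZ)$ can be about
$2\times10^{-6}$ at 2 TeV, with couplings to the second and third
generations only. Our bound shows that no other choice of mass above 1.5
TeV, of couplings or of phases can exceed that value by more than a
factor of three. The decays thus stay below the projected sensitivity of
the high-luminosity LHC, about $3\times10^{-5}$ for $t\to cZ$
\cite{CKKM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Conclusions}
\label{concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have calculated the NLO QCD corrections to the $Z$-penguin and mixing
amplitudes in models with vector isosinglet up-type quarks. The main
results are:
\begin{itemize}

\item The singlet term in the $Z$ penguin is given at two loops by
  Eqs.~(\ref{N}), (\ref{nG}), (\ref{nW}) and (\ref{F}), for arbitrary
  masses and any number of singlets. This completes the $O(\alpha_s)$
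  matching for $K\to\pi\nu\bar\nu$, $B\to X_s\nu\bar\nu$ and
  $B_q\to\mu^+\mu^-$ in these models.

\item The logarithms of $m_{t'}/m_t$ in the penguin and in the box are
  resummed at NLL by Eq.~(\ref{NLL}). At 1.5 TeV the corrections beyond
  LL are a few percent.

\end{itemize}

For the VuQ model with the inputs of Eq.~(\ref{inputs}), and for every
$m_{t'}\ge1.5$ TeV, we also find:
\begin{itemize}

\item $|V_{t's}V_{t'b}|<2.6\times10^{-3}$ and
  $|V_{t'd}V_{t'b}|<1.6\times10^{-3}$. These limits include the solutions
  in which the $t'$ boxes cancel.

\item ${\cal B}(t\to uZ)+{\cal B}(t\to cZ)<6\times10^{-6}$.

\end{itemize}

The VuQ model therefore allows larger $b\to s$ mixing than was found in
Ref.~\cite{Alok}. The conclusion that $t\to qZ$ is out of reach of the
LHC survives, and now holds for all of these masses. We have not used
kaon or charm data, and a global fit with the amplitudes given here may
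tighten the limits.

\end{document}
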